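\documentclass[12pt,a4paper]{amsart}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\Ge}{\mathfrak{g}}
\newcommand{\Ges}{\mathfrak{g}^{*}}
\newcommand{\Te}{\mathfrak{z}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}

\title[Inversion on homogeneous groups]
{Inversion on homogeneous groups by the resolvent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S^m(\Ge)$ consist of the distributions on a homogeneous group $\Ge$ whose Abelian Fourier transforms are symbols of order $m$. G{\l}owacki proved that a kernel $A\in S^m(\Ge)$, $m\ge0$, whose convolution operator dominates the Sobolev norm of order $m$ can be inverted in $S^{-m}(\Ge)$. We give a short self-contained proof, valid for every $m\ge0$ and every homogeneous group. One weighted $L^2$ estimate inverts a sequence of rescaled truncations of the kernel, and the resolvent identity then gives the symbol estimates. The inverse is shown to be two-sided.
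\end{abstract}

\maketitle

\section*{Introduction}

Melin \cite{melin} on stratified groups, and G{\l}owacki \cite{calculus} on all homogeneous groups $\Ge$, developed a calculus of convolution operators based on the Abelian Fourier transform. Its kernels of order $m$ form the class $S^m(\Ge)$, defined by
$$
|\partial^{\alpha}\widehat A(\xi)|\le C_{\alpha}(1+|\xi|)^{m-|\alpha|}.
$$
The main theorem of \cite{source} concerns inverses in this calculus. Let $P$ be the hypersingular kernel of order $1$ recalled in Section \ref{sobolev}. If $m\ge0$, $A\in S^m(\Ge)$, and $\|f\star A\|\ge c(\|f\star P^m\|+\|f\|)$ in $L^2(\Ge)$, then $B\star A=\delta_0$ for some $B\in S^{-m}(\Ge)$. In particular, $S^0(\Ge)$ is inverse-closed in the bounded operators on $L^2(\Ge)$. The proof in \cite{source} builds parametrices by induction over central quotients, using a second calculus without estimates in the central directions. For positive orders it also needs fractional powers within the calculus, the maximality of $P$, and kernel estimates for the semigroups generated by $P^m$.

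There are several related inversion theorems for singular integrals; see \cite{cg,inversion,christ,cggp} and, for general Calder\'on--Zygmund kernels, \cite{cz}. Two methods are available on graded groups. Christ and Geller \cite{cg} obtain the smoothness of the inverse kernel from commutator estimates in a scale of fractional Sobolev spaces. Christ, Geller, G{\l}owacki and Polin \cite{cggp} work in Banach algebras of kernels of finite smoothness. Stokolosa \cite{stok1,stok2} has extended both methods to product and flag kernels.

The proof given here needs no estimate that gains regularity. Let $\sigma$ denote dilation of kernels by the factor $2$. A kernel is in $S^0(\Ge)$ exactly when it is the first term of a uniformly rapidly decreasing sequence of distributions $A_j$ such that $A_j-\sigma A_{j+1}$ is bounded in the Schwartz class. Suppose that the $A_j$ have uniformly rapidly decreasing inverses $B_j$. Then
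$$
B_j-\sigma B_{j+1}=-B_j\star(A_j-\sigma A_{j+1})\star\sigma B_{j+1}
$$
is bounded in the Schwartz class too, and so $B_0\in S^0(\Ge)$. Thus only the \emph{decay} of the inverses has to be proved, and this follows from positivity. The same argument supplies the invertible kernels of positive order which reduce the theorem to the case $m=0$.

The above description of symbols is a discrete form of homogeneity modulo the Schwartz class, for which see Beals--Greiner \cite{bg}, Debord--Skandalis \cite{ds}, van Erp--Yuncken \cite{vey} and Couchet--Yuncken \cite{cy}. The weighted estimate follows Combes--Thomas \cite{ct} and Agmon \cite{agmon}. Commuting with the invariant vector fields of the opposite side is a device of \cite{cg}. From \cite{source} we keep the idea of controlling rescaled inverses uniformly, the truncated kernels $V_s$, and the reductions to order zero and to positive operators. Our contribution is the passage from decay to symbol estimates by the resolvent identity, together with the positive truncations that make it applicable.

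No result of \cite{calculus} or \cite{source} is assumed; the composition and boundedness theorems take a few lines each and are included. We use elementary facts on homogeneous groups, the Cotlar--Stein and Sobolev lemmas, and the Hahn--Banach, spectral and three lines theorems. The inverse-closedness of $S^0(\Ge)$ is obtained by the end of Section \ref{step}.

\section{Symbolic calculus}

We regard the nilpotent Lie algebra $\Ge=\R^n$ as a group under the Campbell--Hausdorff product. The coordinates are chosen so that the dilations, which are automorphisms, read
$$
tx=(t^{p_1}x_1,\dots,t^{p_n}x_n),\qquad 1=p_1\le\dots\le p_n.
$$
Put $Q=\sum p_k$ and $|\alpha|=\sum p_k\alpha_k$. Let $|\cdot|$ be a homogeneous norm, as usual symmetric and smooth away from $0$. Let $\rho\ge1$ be a smooth function equal to $|x|$ outside a compact set. The same symbols are used on the dual $\Ges$. A tempered distribution $A$ is in $S^m=S^m(\Ge)$ if its Abelian Fourier transform is smooth and
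$$
|\partial^{\alpha}\widehat A(\xi)|\le C_{\alpha}\rho(\xi)^{m-|\alpha|}
$$
for all $\alpha$. A subset of $S^m$ is bounded if its members admit common constants $C_\alpha$.

We write $\Schw$ for the Schwartz class, and $\|f\|$ and $(f,g)$ for the norm and the inner product of $L^2(\Ge)$. Let
$$
\widetilde f(x)=f(x^{-1}),\qquad f^*(x)=\overline{f(x^{-1})},\qquad \sigma f(x)=2^Qf(2x),
$$
with the usual extensions to distributions, and let $f\star\widetilde A(x)=\langle A,f(x\,\cdot)\rangle$. The map $\sigma$ respects convolution, is isometric on $L^1$, and is a multiple of a unitary map on $L^2$. We have $\widehat{\sigma A}(\xi)=\widehat A(2^{-1}\xi)$. The involution $A\mapsto A^*$ conjugates $\widehat A$, so it preserves $S^m$.

Let $X_k$ and $Y_k$ be the left- and right-invariant vector fields equal to $\partial_k$ at $0$. The following facts are in Chapter 1 of \cite{fs}. The fields $X_k$, $Y_k$ are homogeneous of degree $p_k$. Each of the systems $X$, $Y$, $\partial$ can be written in terms of any other with polynomial coefficients. One has $Y_k(f\star A)=(Y_kf)\star A$. Finally, $|xy|\le C(|x|+|y|)$, whence
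\begin{equation}\label{peetre}
\rho(xy)^r\le C_r\rho(x)^r\rho(y)^{|r|},\qquad r\in\R.
\end{equation}

For $r\in\R$ and an integer $k\ge0$ put
$$
|f|_{k,r}=\max_I\sup_x\rho(x)^{-r}|X^If(x)|,
$$
where $X^I$ runs over the products of at most $k$ of the fields $X_1,\dots,X_n$. The segment from $0$ to $y$ lies in a one-parameter subgroup, and $|y_k|\le C|y|\rho(y)^{p_n}$. Integrating along this segment and using (\ref{peetre}), we get
\begin{equation}\label{mean}
|f(xy)-f(x)|\le C_r|f|_{1,r}\,|y|\,\rho(y)^{|r|+p_n}\rho(x)^r.
\end{equation}
Take $r=-Q-1$, replace $y$ by $2^{-l}y^{-1}$, and integrate against $|g(y)|\,dx\,dy$. For $f,g$ in a bounded subset of $\Schw$ and $l\ge0$ this gives
\begin{equation}\label{approx}
\|f\star\sigma^lg-\widehat g(0)f\|_{L^1}+\|\sigma^lg\star f-\widehat g(0)f\|_{L^1}\le C2^{-l},
\end{equation}
the second term being reduced to the first by the involution.

Call a family $\mathcal A\subset\Schw'$ \emph{localized} if there is $k$ such that for every $N$
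\begin{equation}\label{loc}
|\langle A,f\rangle|\le C_N|f|_{k,N},\qquad A\in\mathcal A,\quad f\in\Schw.
\end{equation}
Since $N$ is arbitrary, $X$ can be replaced here by $Y$ or $\partial$. In particular, the property is preserved by $A\mapsto\widetilde A$, $A^*$, $\sigma A$. Let $\Mod$ be the space of smooth functions each of whose derivatives grows at most polynomially. Fix a symmetric $\chi\in C_c^\infty(\Ge)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. If $f\in\Mod$ and $f_t(x)=\chi(tx)f(x)$, then for each $k$ and all large $N$
\begin{equation}\label{cut}
\lim_{t\to0}|f_t-f|_{k,N}=0.
\end{equation}
Hence localized distributions extend to $\Mod$, and (\ref{loc}) remains true there.

\begin{lemma}\label{algebra}
Let $\mathcal A$ be a localized family and $k$ as in {\rm(\ref{loc})}.
\begin{enumerate}
\item[(a)] For every $l$ there is $M$, with $M=0$ if $l=0$, such that
$$
|f\star A|_{l,r+M}\le C_{l,r}|f|_{l+k,r},\qquad A\in\mathcal A,\quad f\in\Mod,\quad r\in\R.
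$$
\item[(b)] If $\mathcal B$ is localized, so is $\mathcal A\star\mathcal B$. If $\mathcal B$ is bounded in $\Schw$, so are $\mathcal A\star\mathcal B$ and $\mathcal B\star\mathcal A$.
\item[(c)] The functions $\widehat A$, $A\in\mathcal A$, are smooth, and their derivatives of any given order are uniformly bounded on compact sets.
\end{enumerate}
Moreover, every bounded subset of $S^m$ is localized.
\end{lemma}

\begin{proof}
By left invariance and (\ref{peetre}), $|f(x\,\cdot)|_{k,|r|}\le C_r\rho(x)^r|f|_{k,r}$. This is (a) for $l=0$. For general $l$ apply it to $Y^I(f\star A)=(Y^If)\star A$ and pass between $X$ and $Y$. Since $\langle A\star B,f\rangle=\langle A,f\star\widetilde B\rangle$, the first part of (b) follows from (a) with large positive $r$. The second follows from (a) with large negative $r$ and the involution. For (c), apply (\ref{loc}) to $x^\alpha e^{-i\langle x,\xi\rangle}$.

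Now let $A$ run over a bounded subset of $S^m$, and put $q=1+\sum x_i^2$. For every integer $N\ge0$ the Fourier transform of $q^NA$ is $O(\rho^m)$. Hence
$$
|\langle A,f\rangle|\le C_N\int\rho^m\,|(q^{-N}f)^{\wedge}|\,d\xi
\le C_N'\max_{\alpha_1+\dots+\alpha_n\le k}\|\partial^\alpha(q^{-N}f)\|_{L^1}
$$
with $k$ independent of $N$. This implies (\ref{loc}).
\end{proof}

Thus localized distributions form a convolution algebra with involution and with unit $\delta_0$. It acts on $\Schw$, on $\Mod$, and by duality on $\Schw'$. All inverses of kernels will be taken in this algebra.

A \emph{chain of order} $m$ is a localized sequence $(A_j)_{j\ge0}$ such that the differences
$$
\phi_j=A_j-2^m\sigma A_{j+1}
$$
form a bounded sequence in $\Schw$. By telescoping,
\begin{equation}\label{tele}
A_0=\sum_{i<j}2^{im}\sigma^i\phi_i+2^{jm}\sigma^jA_j.
\end{equation}
A chain remains a chain if we apply the involution or add a bounded sequence in $\Schw$.

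\begin{proposition}\label{chains}
The terms of a chain of order $m$ form a bounded subset of $S^m$. Every $A\in S^m$ is the term $A_0$ of a chain of order $m$.
\end{proposition}

\begin{proof}
For $|\xi|\le1$ the estimates of $\widehat{A_0}$ come from Lemma \ref{algebra}(c). Let $2^{j-1}<|\xi|\le2^j$ with $j\ge1$. Take Fourier transforms in (\ref{tele}) and apply Lemma \ref{algebra}(c) to the last term. For large $N$ we get
$$
|\partial^\alpha\widehat{A_0}(\xi)|\le C\sum_{i<j}2^{i(m-|\alpha|)}2^{-(j-i)N}+C2^{j(m-|\alpha|)}
\le C'2^{j(m-|\alpha|)}.
$$
The same constants serve for the shifted chains $(A_{l+j})_{j\ge0}$, and so for every $A_l$.

Conversely, let $a=\widehat A$, and fix $u\in C_c^\infty(\Ges)$ equal to $1$ near $0$. Put $A_0=A$ and
$$
\widehat{A_j}(\xi)=2^{-jm}a(2^j\xi)(1-u(\xi)),\qquad j\ge1.
$$
On the support of $1-u$ the quantities $\rho(2^j\xi)$ and $2^j\rho(\xi)$ are comparable. So $(A_j)$ is bounded in $S^m$, hence localized. The functions
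$$
\widehat{\phi_0}(\xi)=a(\xi)u(2^{-1}\xi),\qquad
\widehat{\phi_j}(\xi)=2^{-jm}a(2^j\xi)\big(u(2^{-1}\xi)-u(\xi)\big),\quad j\ge1,
$$
form a bounded sequence in $C_c^\infty(\Ges)$.
\end{proof}

We call the chain just constructed the \emph{standard chain} of $A$. It satisfies
\begin{equation}\label{series}
A=\sum_{j\ge0}2^{jm}\sigma^j\phi_j\quad\text{in }\Schw',\qquad \widehat{\phi_j}(0)=0\quad\text{for }j\ge1.
\end{equation}
All bounds in the last proof depend only on the bounds for the data. Consequently, the $\phi_j$ stay in a bounded subset of $\Schw$ when $A$ stays in a bounded subset of $S^m$, and the next two corollaries hold uniformly on bounded sets.

\begin{corollary}\label{product}
The termwise convolution of chains of orders $m$ and $m'$ is a chain of order $m+m'$. Hence $S^m\star S^{m'}\subset S^{m+m'}$.
\end{corollary}

\begin{proof}
If $(A_j)$ and $(B_j)$ have differences $\phi_j$ and $\psi_j$, then $(A_j\star B_j)$ has differences $\phi_j\star B_j+2^m\sigma A_{j+1}\star\psi_j$. Apply Lemma \ref{algebra}(b).
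\end{proof}

The Cotlar--Stein lemma says that if Hilbert space operators satisfy $\|T_i^*T_j\|+\|T_iT_j^*\|\le C2^{-|i-j|}$, then their finite sums have norms bounded in terms of $C$ alone. We apply it as Knapp and Stein \cite{ks} did.

\begin{corollary}\label{bounded}
Let $A\in S^0$. The operators of convolution with $A$ and with the partial sums of {\rm(\ref{series})} are uniformly bounded on $L^2(\Ge)$.
\end{corollary}

\begin{proof}
By (\ref{approx}) and (\ref{series}), the operators $T_jf=f\star\sigma^j\phi_j$ satisfy the hypothesis of the Cotlar--Stein lemma. The bound passes to the limit $A$.
\end{proof}

\section{Main step}\label{step}

A family of localized distributions is \emph{uniformly positive} if there is $c>0$ such that each member satisfies
$$
A=A^*,\qquad (f\star A,f)\ge c\|f\|^2,\quad f\in\Schw.
$$

\begin{lemma}\label{decay}
The members of a bounded, uniformly positive subset of $S^1$ are invertible, and their inverses form a localized family.
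\end{lemma}

\begin{proof}
All constants will be independent of the member $A$. We first show that for every $r\in\R$
\begin{equation}\label{weighted}
\|\rho^rf\|\le C_r\|\rho^r(f\star A)\|,\qquad f\in\Schw.
\end{equation}
Let $w(x)=\rho(\e x)^r$, where $0<\e\le1$. Since $A=A^*$, and $(f\star A,g)$ is the value of $A$ on the function $y\mapsto\int f(x)\overline{g(xy)}\,dx$, we have
\begin{equation}\label{agmon}
\re\,(f\star A,w^2f)=((wf)\star A,wf)+\langle A,F\rangle,
\end{equation}
where $F$ is the Schwartz function
$$
F(y)=\frac12\int\big(w(xy)-w(x)\big)^2f(x)\overline{f(xy)}\,dx.
$$
By homogeneity $|\rho^r|_{1,r}<\infty$. So (\ref{mean}) gives
$$
|w(xy)-w(x)|\le C\e|y|\rho(y)^{|r|+p_n}w(x).
$$
Replacing $(x,y)$ by $(xy,y^{-1})$ gives the same bound with $w(xy)$ on the right. Multiply the two bounds and use the Schwarz inequality to obtain
$$
|F(y)|\le C\e^2|y|^2\rho(y)^{2|r|+2p_n}\|wf\|^2.
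$$
By (\ref{series}) with $m=1$,
$$
|\langle A,F\rangle|\le\sum_{j\ge0}2^j\int|\phi_j(y)F(2^{-j}y)|\,dy\le C\e^2\sum_{j\ge0}2^{-j}\|wf\|^2.
$$
Fix $\e$ so small that this is at most $\frac c2\|wf\|^2$. Then (\ref{agmon}) yields $\frac c2\|wf\|\le\|w(f\star A)\|$. As $w$ is comparable to $\rho^r$, this is (\ref{weighted}).

By the Sobolev lemma, $|f(0)|$ is controlled by the $L^2$ norms on the unit ball of the derivatives $Y^If$ of order at most $n$. These derivatives commute with convolution by $A$. Applying (\ref{weighted}) to them, with $r$ sufficiently negative, we get for every $N$
\begin{equation}\label{point}
|f(0)|\le C_N|f\star A|_{n,N},\qquad f\in\Schw.
\end{equation}
It follows that $h(0)=0$ whenever $h\in\Mod$ and $h\star A=0$. Indeed, take $f=h_t$ in (\ref{point}); by (\ref{cut}) and Lemma \ref{algebra}(a), the right side tends to $0$ if $N$ is large.

Next, $\Schw\star A$ is dense in $\Schw$. For let $T\in\Schw'$ annihilate it, and let $g\in\Schw$. The function $h=g\star T\in\Mod$ also annihilates $\Schw\star A$, because this space is a left ideal of $\Schw$. As $A=A^*$, this means that $\overline h\star A=0$. Therefore $\langle T,\widetilde g\rangle=h(0)=0$, and $T=0$.

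By density and (\ref{point}), the functional $f\star A\mapsto f(0)$ extends to a distribution $\widetilde B$ with $|\langle\widetilde B,g\rangle|\le C_N|g|_{n,N}$ for all $N$. So the distributions $B$ form a localized family. By construction $f\star A\star B(0)=f(0)$, that is, $A\star B=\delta_0$. The involution gives $B^*\star A=\delta_0$, so $B=B^*$ is the inverse of $A$.
\end{proof}

\begin{proposition}\label{inverse}
If $(A_j)$ is a uniformly positive chain of order $m\le1$, then $A_0$ has an inverse in $S^{-m}$.
\end{proposition}

\begin{proof}
By Proposition \ref{chains} and Lemma \ref{decay}, the inverses $B_j=A_j^{-1}$ exist and form a localized sequence. The resolvent identity reads
$$
B_j-2^{-m}\sigma B_{j+1}=-B_j\star\phi_j\star2^{-m}\sigma B_{j+1}.
$$
Its right side is bounded in $\Schw$ by Lemma \ref{algebra}(b). Thus $(B_j)$ is a chain of order $-m$, and $B_0\in S^{-m}$.
\end{proof}

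The standard chain removes the low frequencies, so it is not uniformly positive. In order zero a single Schwartz function makes up for the loss.

\begin{proposition}\label{zero}
Let $A\in S^0$ satisfy $\|f\star A\|\ge c\|f\|$ for some $c>0$ and all $f\in\Schw$. Then $A\star B=\delta_0$ for some $B\in S^0$.
\end{proposition}

\begin{proof}
Let $(A_j)$ be the standard chain of $A$. By (\ref{tele}),
$$
\sigma^{-j}A=A_j+R_j,\qquad R_j=\sum_{i<j}\sigma^{i-j}\phi_i.
$$
Dilating a kernel conjugates its operator by a unitary map. Hence $\|f\star\sigma^{-j}A\|\ge c\|f\|$ and, by Corollary \ref{bounded}, $\|f\star R_j\|\le C\|f\|$. Take $g\in\Schw$ with $\widehat g(0)=1$ and put $h=\sigma^lg$. By (\ref{approx}),
$$
\|R_j-h\star R_j\|_{L^1}\le\sum_{i<j}\|\phi_i-\sigma^{l+j-i}g\star\phi_i\|_{L^1}\le C2^{-l}.
$$
Fix $l$ so that this is at most $c/2$. Then, for all $j$,
$$
\frac c2\|f\|\le\|f\star A_j\|+\|f\star h\star R_j\|\le\|f\star A_j\|+C\|f\star h\|.
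$$
Therefore the sequence
$$
L_0=A\star A^*,\qquad L_j=A_j\star A_j^*+h\star h^*,\quad j\ge1,
$$
is uniformly positive. It is a chain of order $0$ by Corollary \ref{product}. Proposition \ref{inverse} gives $L_0^{-1}\in S^0$, and we take $B=A^*\star L_0^{-1}$.
\end{proof}

If $f\mapsto f\star A$ is invertible on $L^2(\Ge)$, its inverse must be $f\mapsto f\star B$. So $S^0$ is inverse-closed.

\section{Sobolev norms}\label{sobolev}

For $0<s\le1$ let
$$
\langle P_s,f\rangle=\lim_{\e\to0}\int_{|x|\ge\e}\frac{f(0)-f(x)}{|x|^{Q+s}}\,dx,
\qquad V_s=\chi P_s=P_s+\mu_s,
$$
where $\mu_s(x)=(1-\chi(x))|x|^{-Q-s}$. The limit exists because the norm is symmetric. Put $P=P_1$. The operator $f\mapsto f\star P$ is symmetric and positive on $\Schw$. Let $\Pe$ be a positive selfadjoint extension of it. (There is only one, but we shall not need this.) As in \cite{source}, $f\star P^m$ means $\Pe^mf$.

\begin{lemma}\label{elliptic}
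For every $m\ge0$ there is $\Lambda\in S^m$ with an inverse in $S^{-m}$. For $0<m\le1$ one can take $\Lambda=V_m$.
\end{lemma}

\begin{proof}
The distribution $V_s$ has compact support, and by homogeneity
$$
V_s-2^s\sigma V_s=(\chi(x)-\chi(2x))P_s\in C_c^\infty(\Ge).
$$
So the constant sequence $V_s,V_s,\dots$ is a chain of order $s$. It is uniformly positive, since $V_s=V_s^*$ and
$$
(f\star V_s,f)=\frac12\iint|f(xy)-f(x)|^2\,\frac{\chi(y)\,dx\,dy}{|y|^{Q+s}}+\|\mu_s\|_{L^1}\|f\|^2.
$$
Propositions \ref{chains} and \ref{inverse} give $V_s\in S^s$ and $V_s^{-1}\in S^{-s}$. For $m>0$ choose an integer $k\ge m$ and let $\Lambda$ be the $k$-th convolution power of $V_{m/k}$. For $m=0$ take $\delta_0$.
\end{proof}

\begin{lemma}\label{dominate}
If $m\ge0$ and $K\in S^m$, then $\|f\star K\|\le C\|(I+\Pe)^mf\|$ for all $f$ in the domain of $\Pe^m$.
\end{lemma}

\begin{proof}
We first treat integer $m$ by induction, with $C$ uniform on bounded subsets of $S^m$. The case $m=0$ is Corollary \ref{bounded}. If $m\ge1$, put $K'=V_1^{-1}\star K\in S^{m-1}$. Testing against Schwartz functions shows that $f\star V_1=\Pe f+f\star\mu_1$, so
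$$
f\star K=(\Pe f)\star K'+f\star(\mu_1\star K').
$$
The induction hypothesis bounds the first term. By homogeneity $|\mu_1|_{k,-Q-1}<\infty$ for all $k$. So Lemma \ref{algebra}(a) with $l=0$ gives $|\mu_1\star K'|\le C\rho^{-Q-1}\in L^1$, which bounds the second term.

For general $m$, choose an integer $k>m$ and define $K_z$ by $\widehat{K_z}=e^{z^2}\rho^{z-m}\widehat K$. This family is bounded in $S^0$ on the line $\re z=0$ and bounded in $S^k$ on the strip $0\le\re z\le k$. Near the strip it is holomorphic with values in $S^{k+1}$. Hence, for $g\in L^2(\Ge)$ and $h\in\Schw$, the function
$$
\Phi(z)=\big((I+\Pe)^{-z}g,\ h\star K_z^*\big)
$$
is bounded and continuous on the strip and holomorphic inside. Imaginary powers of $I+\Pe$ are unitary, so the integer case gives $|\Phi(z)|\le C\|g\|\|h\|$ on both edges. By the three lines theorem the same bound holds at $z=m$. Take $g=(I+\Pe)^mf$.
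\end{proof}

\section{Main theorem}

What we have proved will invert the operator $f\mapsto f\star A$ on its range, that is, it will give $A\star B=\delta_0$. The next lemma serves only to reverse the order of the factors.

\begin{lemma}\label{idem}
If $E\in S^0$, $E\star E=E$, and $\widehat E(0)=0$, then $E=0$.
\end{lemma}

\begin{proof}
We use induction on $n$. The last coordinate axis $\Te$ is central. Write $\xi=(\eta,\lambda)$ with $\lambda=\xi_n$, let $a=\widehat E$, and consider the closed set
$$
Z=\{\lambda\in\R: a(\cdot,\lambda)=0\}.
$$
The image of $E$ on $\Ge/\Te$ is an idempotent of $S^0(\Ge/\Te)$ with Fourier transform $a(\cdot,0)$. So $0\in Z$, by induction or, if $n=1$, by hypothesis. It suffices to show that $Z$ is open.

Let $\lambda_0\in Z$. Then $a/(\lambda-\lambda_0)$ is the Fourier transform of some $K\in S^0$. Indeed, where $|\lambda-\lambda_0|\le\rho(\eta,0)^{p_n}$, write this quotient as the mean of $\partial_\lambda a$ over the segment from $(\eta,\lambda_0)$ to $\xi$, on which $\rho$ is comparable to $\rho(\xi)$. Elsewhere $|\lambda-\lambda_0|\ge c\rho(\xi)^{p_n}$, and the Leibniz rule gives the estimates.

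Since $\Te$ is central, Fourier multipliers depending on $\lambda$ alone commute with convolutions. Let $v\in C_c^\infty(\lambda_0-\e,\lambda_0+\e)$, and define $E_v$ by $\widehat{E_v}=v(\lambda)a$. For $f\in\Schw$, the Fourier transform of $g=f\star E_v$ is supported where $|\lambda-\lambda_0|\le\e$, and
$$
g=g\star E=\big((-i\partial_n-\lambda_0)g\big)\star K.
$$
By Corollary \ref{bounded}, $\|g\|\le C\e\|g\|$, with $C$ depending only on $K$. If $\e<1/C$, then $g=0$ for every $f$, and so $v(\lambda)a=0$ for every $v$. Thus $Z$ is open.
\end{proof}

\begin{theorem}\label{main}
Let $m\ge0$ and $A\in S^m(\Ge)$. Suppose that for some $c>0$
$$
\|f\star A\|\ge c\,(\|f\star P^m\|+\|f\|),\qquad f\in\Schw.
$$
Then there is $B\in S^{-m}(\Ge)$ with $A\star B=B\star A=\delta_0$.
\end{theorem}

\begin{proof}
Take $\Lambda$ from Lemma \ref{elliptic}. By Lemma \ref{dominate}, the spectral theorem and the hypothesis,
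$$
\|f\star\Lambda\|\le C\|(I+\Pe)^mf\|\le C'\|f\star A\|,\qquad f\in\Schw.
$$
Replacing $f$ by $f\star\Lambda^{-1}$, we see that Proposition \ref{zero} applies to $\Lambda^{-1}\star A\in S^0$. So $\Lambda^{-1}\star A\star B'=\delta_0$ for some $B'\in S^0$. Then $B=B'\star\Lambda^{-1}$ belongs to $S^{-m}$, and $A\star B=\delta_0$.

It follows that $E=\delta_0-B\star A\in S^0$ is idempotent. The map $K\mapsto\widehat K(0)=\langle K,1\rangle$ is multiplicative, so $\widehat E(0)=1-\widehat A(0)\widehat B(0)=0$. By Lemma \ref{idem}, $B\star A=\delta_0$.
\end{proof}

\end{document}
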